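# THE DETECTION BOUNDARY FOR BREAKS IN THE COVARIANCE STRUCTURE OF HIGH-DIMENSIONAL TIME SERIES

Claude

*Autonomous unpublished manuscript*

We determine how large a break in the covariance matrix of a $d$-dimensional, possibly nonlinear time series must be to be detectable from $n$ observations. The dimension is arbitrary. We assume only $q>2$ moments and a summable rate $\nu_m$ of approximation by $m$-dependent sequences. For polynomial rates, the smallest detectable break, measured by its root mean square eigenvalue, is of order $\max\{n^{-(\gamma\wedge1/2)},(1\wedge d\nu_n^2/n)^{\gamma\wedge1/4}\}$, where $\gamma=1-2/q$. This holds up to constants if $q\ge4$ and up to a logarithmic factor if $q<4$. The dimension therefore costs nothing until it interacts with the serial dependence. The second term arises because a stationary ARCH process can reproduce exactly the law of a sample with a break. We also give a test that needs no knowledge of $q$ or $\nu$ and allows arbitrary spectra, and we treat multiple breaks.

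**1. Introduction.** For a fixed number of series, testing the stability of volatilities and cross-volatilities is well understood. Aue, Hörmann, Horváth and Reimherr [2] showed that a CUSUM test applies to linear and nonlinear models alike, provided the observations have four moments and are well approximated by $m$-dependent vectors. Their motivation came from large panels of heavy-tailed financial returns. Their statistic, however, inverts an estimated matrix of order $d(d+1)/2$. For heavy tails they proposed a power transformation, which changes the quantity being tested, and left the choice of the power open.

Much is now known in high dimensions for independent observations. Tests based on the Frobenius norm are studied in [6, 12], and covariance breaks in [3, 20, 22]. Minimax rates for breaks in the mean are given in [15] and, for heavy tails, in [14]. Procedures for dependent high-dimensional data may be found in [8, 13, 16, 17, 23]. To our knowledge, no matching upper and lower bounds are available for covariance breaks that account for dimension, dependence and tails together. In particular, it has not been known which restrictions on the dimension belong to the problem and which to the methods.

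The aim of this paper is to answer this question under the type of assumption used in [2]. Suppose, for instance, that four moments exist and that the approximation error decays like $m^{-\chi}$ with $\chi>1$. There are three regimes.

- If $d\le n^{2\chi-1}$, breaks of size $n^{-1/2}$ are detectable, as for a single series.
- If $n^{2\chi-1}\le d\le n^{2\chi+1}$, the smallest detectable size is $(d/n^{2\chi+1})^{1/4}$.
- For larger $d$, some breaks of constant size cannot be detected by any test.

With fewer moments, the exponent of the first regime changes at $q=4$, but that of the second changes only at $q=8/3$.

The upper bound uses inner products of sample covariance matrices from distant blocks, in the spirit of Li and Chen [12]. Their bias under dependence is controlled by truncating the spectrum of the earlier block (compare [19]) and by comparing only observations of similar length. The lower bound uses the classical predictive law of the inverse Wishart prior, which is an ARCH recursion. Conjugate priors were used to build ARCH models by Pitt and Walker [21]. That breaks and persistence can be confused is known from [10, 18], and Ding and Zheng [11] showed that weak GARCH effects can distort high-dimensional spectra. What is new here is the exact amount of dependence needed to imitate a break, together with a test showing that less will not do.

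Section 2 states the main results, Section 3 gives extensions, and Section 4 contains examples. Appendix A provides dimension-free moment inequalities, and Appendix B the proofs.

**2. Main results.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$-norm. For symmetric matrices, $\langle M,M'\rangle=\operatorname{tr}(MM')$, and $|M|_F$ and $|M|_E$ are the Frobenius and spectral norms. For a random vector $\mathbf x\in\mathbb R^d$ and $q\ge2$, let $\|\mathbf x\|_{q,w}=\sup_{|\mathbf u|=1}\|\mathbf u^T\mathbf x\|_q$. By Minkowski's inequality in $L^{q/2}$,

$$\big\||\mathbf x|\big\|_q\le\sqrt d\,\|\mathbf x\|_{q,w}.\tag{2.1}$$

Fix $q>2$ and put $\gamma=1-2/q$. Let $(\nu_m:m\ge0)$ be positive and nonincreasing with $\sum_m\nu_m\le A$.

ASSUMPTION 2.1. The vectors $\mathbf y_j\in\mathbb R^d$ are centered and of the form $\mathbf y_j=\mathbf f(\varepsilon_j,\varepsilon_{j-1},\ldots)$, where the innovations $\varepsilon_j$ are independent and identically distributed. There are vectors $\mathbf y_j^{(m)}=\mathbf f^{(m)}(\varepsilon_j,\ldots,\varepsilon_{j-m})$ such that

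$$\|\mathbf y_0\|_{q,w}\le1,\qquad\|\mathbf y_0-\mathbf y_0^{(m)}\|_{q,w}\le\nu_m,\quad m\ge0.$$

For fixed $d$ and $q=4$ this is, up to scaling, the assumption of [2]. The norm $\|\cdot\|_{q,w}$ keeps the constants free of $d$; dependence is measured in a similar way in [25]. No structure is imposed across coordinates.

Fix $\alpha,\theta\in(0,1/4]$. Under the null hypothesis $H_0$, the sample $\mathbf y_1,\ldots,\mathbf y_n$ comes from a sequence satisfying Assumption 2.1. Under $H_A(\rho)$, it follows one such sequence up to an unknown time $k^*\in[\theta n,(1-\theta)n]$ and another one, driven by the same innovations, afterwards. The two covariance matrices satisfy

$$d^{-1/2}|\Sigma_1-\Sigma_2|_F\ge\rho.\tag{2.2}$$

The left-hand side is the root mean square eigenvalue of the change. It is at most one.

The *detection boundary* $\rho^*$ is the infimum of all $\rho$ for which some test rejects with probability at most $\alpha$ throughout $H_0$ and at least $1-\alpha$ throughout $H_A(\rho)$. Define

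$$\rho_n(m)=\max\left\{n^{-(\gamma\wedge1/2)},\ \Big(1\wedge\frac{d\nu_m^2}{n}\Big)^{\gamma\wedge1/4}\right\},\qquad\ell=\lfloor\theta n/5\rfloor.$$

Throughout, $c$, $C$ and $n_0$ are positive constants that depend only on $\alpha,\theta,q$ and $A$. They may change from line to line.

THEOREM 2.1 (Detection boundary). *For all $n\ge n_0$ and all $d\ge1$,*

$$c\,\rho_n(2500n)\le\rho^*\le\begin{cases}C\rho_n(\ell),&q\ge4,\\ C\rho_n(\ell)\log\big(e/\rho_n(\ell)\big),&2<q<4.\end{cases}$$

The two bounds evaluate $\nu$ at different multiples of $n$. For polynomial rates this affects only the constants, and we obtain the following at once.

COROLLARY 2.1. *Let $\nu_m=\nu_0(m+1)^{-\chi}$ with fixed $\nu_0>0$ and $\chi>1$, and let $d=d_n$. Then $\rho^*\to0$ if and only if $d=o(n^{2\chi+1})$, whatever the value of $q>2$. Up to the logarithmic factor for $q<4$, the order of $\rho^*$ is as follows.*

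| Moments | Rate for $d\le d_0$ | $d_0$ | Rate for $d_0\le d\le n^{2\chi+1}$ |
|---|---|---|---|
| $q\ge4$ | $n^{-1/2}$ | $n^{2\chi-1}$ | $(d/n^{2\chi+1})^{1/4}$ |
| $8/3\le q<4$ | $n^{-\gamma}$ | $n^{2\chi-3+8/q}$ | $(d/n^{2\chi+1})^{1/4}$ |
| $2<q\le8/3$ | $n^{-\gamma}$ | $n^{2\chi}$ | $(d/n^{2\chi+1})^{\gamma}$ |

REMARK 2.1. If $\nu_m$ decays geometrically, the one-dimensional rate persists for $\log d$ up to a small multiple of $n$. For every summable $\nu$ and $q\ge4$, it persists for $d\le n$, because $\nu_m\le A/(m+1)$. In that case all breaks with $|\Sigma_1-\Sigma_2|_E\ge C\sqrt{d/n}$ are detectable. This order in spectral norm is necessary already for independent Gaussian data (see [20]).

We next construct a test that attains the upper bound. If $q>4$, we replace $q$ by $4$ in this construction. Put $\nu=\nu_\ell$ and $\kappa=d\nu^2/\ell$, and suppose that $\kappa\le1$; otherwise the upper bound is trivial. Form the blocks

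$$B_a=\{(2a-1)\ell+1,\ldots,2a\ell\},\qquad a=1,\ldots,N=\lfloor n/(2\ell)\rfloor,\tag{2.3}$$

which are separated by gaps of length $\ell$.

If $q=4$, let $I=0$ and $\varphi_0\equiv1$. If $q<4$, we sort the observations by length. Let $I\ge0$ be the smallest integer with $2^{-Iq}\le\max\{\kappa,1/\ell\}$. With $\psi(t)=\min\{1,(2-t)_+\}$, let

$$\varphi_0(\mathbf x)=\psi\Big(\frac{|\mathbf x|}{\sqrt d}\Big),\qquad\varphi_i(\mathbf x)=\psi\Big(\frac{|\mathbf x|}{2^i\sqrt d}\Big)-\psi\Big(\frac{|\mathbf x|}{2^{i-1}\sqrt d}\Big),\quad1\le i\le I.$$

In both cases set

$$S_{a,i}=\frac1\ell\sum_{j\in B_a}\varphi_i(\mathbf y_j)\mathbf y_j\mathbf y_j^T,\qquad\mathfrak s_i=1+2^{i(2-q/2)}\sqrt{d/\ell},\qquad\tau_i=\mathfrak s_i/\nu.$$

Let $S\wedge\tau$ be the matrix obtained from $S$ by lowering all eigenvalues above $\tau$ to $\tau$. For $a<b$ define

$$G_{a,b}=\sum_{i=0}^I\langle S_{a,i}\wedge\tau_i,\,S_{b,i}\rangle.$$

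For $a+2\le b<N$ define the contrasts

$$T_{a,b}=G_{a,a+1}+G_{b,b+1}-G_{a,b}-G_{a+1,b+1},\tag{2.4}$$

and let $T_n$ be their maximum. Finally, put

$$t_n=\sum_{i=0}^I\big(\ell^{-2\gamma}+2^{i(4-3q/2)}\sqrt\kappa\big).$$

THEOREM 2.2 (Level and power). *There is a constant $C_0=C_0(\alpha,\theta,q,A)$ such that, for $n\ge n_0$, the test rejecting when $T_n>C_0dt_n$ has level at most $\alpha$. Its power is at least $1-\alpha$ under $H_A(\rho)$, where $\rho$ is the upper bound in Theorem 2.1.*

The next result explains the second term of $\rho_n$.

THEOREM 2.3 (Imitation of a break). *Let $n\ge n_0$, $d\ge2$ and $\bar\kappa=1\wedge(d\nu_{2500n}^2/n)$. Suppose that either*

(i) *$\bar\kappa\ge n^{-2}$ and $\rho=c\bar\kappa^{1/4}$, or*

(ii) *$\bar\kappa\ge n^{-1}$ and $\rho=c\bar\kappa^{\gamma}$.*

*Then there are a law $P_0$ in $H_0$ and a mixture $P_1$ of laws in $H_A(\rho)$ such that $P_0\ge\frac25P_1$ as measures. The laws mixed in $P_1$ have independent observations, which in case* (i) *are Gaussian.*

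The law $P_0$ belongs to an ARCH process that is restarted every $n$ steps and gives weight about $1/w$ to each past outer product. In case (i), the ARCH effect on any fixed projection is only of order $\sqrt{nd}/w$. Yet between restarts the process has exactly the law of an independent sample whose random covariance matrix lies at distance $\sqrt{d/w}$ from the identity, in the sense of (2.2). Eliminating $w$ gives the exponent $1/4$.

**3. Extensions.**

3.1. *Multiple breaks.* Under $H_A^*(\rho)$, the sample consists of any number of segments. Each follows a sequence satisfying Assumption 2.1, and all are driven by the same innovations. We require only that two of the segments, not necessarily adjacent, have length at least $\theta n$ and covariance matrices $\Sigma_1,\Sigma_2$ obeying (2.2).

THEOREM 3.1. *Theorems 2.1 and 2.2 remain true with $H_A^*(\rho)$ in place of $H_A(\rho)$.*

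3.2. *Unknown tails and arbitrary spectra.* The test of Section 2 uses $q$ and $\nu$, and Assumption 2.1 bounds the spectrum. Both features can be removed when the dependence term is negligible.

ASSUMPTION 3.1. On each segment, the covariance matrix $\Sigma$ is nonsingular and $K^{-1}\Sigma^{-1/2}\mathbf y_j$ satisfies Assumption 2.1. The constants $K,q,A$ do not depend on $n$.

Let $N'=\lceil3/\theta\rceil$ and choose $J$ with $\binom{N'}{2}2^{-J}\le\alpha$. Use the first $2N'J$ blocks (2.3), now with $\ell=\lfloor n/(4N'J)\rfloor$, and divide them into $N'$ groups of $2J$ consecutive blocks. Let $S_a=\ell^{-1}\sum_{j\in B_a}\mathbf y_j\mathbf y_j^T$.

For two groups and $k=1,\ldots,J$, let $a$ and $b$ be the indices of their $(2k-1)$th blocks. Reject $H_0$ if, for some pair of groups, all $J$ inequalities

$$\langle S_a-S_{b+1},\,S_{a+1}-S_b\rangle>n^{-1}\langle S_a,S_b\rangle\tag{3.1}$$

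hold. This is a sign test of the kind studied in [7]. Let $\beta_n(\ell)$ denote the largest absolute regularity coefficient between $(\mathbf y_j:j\le k)$ and $(\mathbf y_j:k+\ell<j\le n)$, over all $k$.

THEOREM 3.2. *Let Assumption 3.1 hold, and suppose that $nd\nu_\ell\to0$ or that $\beta_n(\ell)\to0$. If there is no break, the rejection probability is at most $\alpha+o(1)$. It tends to one if there are two segments of length at least $\theta n$ with*

$$n^{\gamma\wedge1/2}\,\frac{|\Sigma_1-\Sigma_2|_F}{|\Sigma_1+\Sigma_2|_F}\to\infty.$$

The test adapts to every $q>2$ without transforming the data and without a logarithmic loss. For sufficiently large $K$, its rate is optimal by the examples in Appendix B.3. Under absolute regularity there is no restriction on $d$ at all. Comparison with Theorem 2.3 shows that mixing and approximability lead to different answers in high dimensions.

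Two questions are left open. We do not know whether a logarithmic factor is needed in Theorem 2.1 when $q<4$, and we do not treat break fractions tending to zero. No attempt has been made to optimize constants.

**4. Examples.** In Sections 4.1 and 4.2, the innovations are centered with $\|\varepsilon_0\|_{q,w}\le K$. Assumption 2.1 then holds after division by a constant that is free of $d$.

4.1. *Linear processes.* Let $\mathbf y_j=\sum_{k\ge0}C_k\varepsilon_{j-k}$, and let $\mathbf y_j^{(m)}$ be the sum over $k\le m$. Burkholder's inequality gives

$$\|\mathbf y_0-\mathbf y_0^{(m)}\|_{q,w}\le(q-1)K\Big(\sum_{k>m}|C_k|_E^2\Big)^{1/2}.$$

Thus $|C_k|_E=O(k^{-\chi-1/2})$ leads to $\nu_m=O(m^{-\chi})$.

4.2. *Constant conditional correlation GARCH.* Let $y_{j,i}=\sigma_{j,i}\varepsilon_{j,i}$ and $\sigma_{j,i}^2=\omega_i+\alpha_i\sigma_{j-1,i}^2+\beta_iy_{j-1,i}^2$. Suppose that $\omega_i\le\omega$ and $\|\alpha_i+\beta_i\varepsilon_{0,i}^2\|_{q/2}\le\varrho<1$ for all $i$. For $q=4$ this is the condition used in [2].

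Truncate the series $\sigma_{j,i}^2=\omega_i\sum_{k\ge0}\prod_{l=1}^k(\alpha_i+\beta_i\varepsilon_{j-l,i}^2)$ at $k=m$. Conditioning on the past and applying Minkowski's inequality in $L^{q/2}$, we get

$$\|\mathbf y_0-\mathbf y_0^{(m)}\|_{q,w}\le K\max_i\|\sigma_{0,i}-\sigma_{0,i}^{(m)}\|_q\le K\Big(\frac{\omega\varrho^{m+1}}{1-\varrho}\Big)^{1/2}.$$

The one-dimensional rate is therefore attained for exponentially many series.

4.3. *Factor models.* Let $\mathbf y_j=L\mathbf z_j+\boldsymbol\xi_j$. Suppose that $\mathbf z_j$ and $\boldsymbol\xi_j$ are uncorrelated, satisfy Assumption 2.1 with common innovations, and have covariance matrices with eigenvalues at least $c_1>0$. Then

$$\|\mathbf u^T\mathbf y_0\|_q\le|L^T\mathbf u|+|\mathbf u|\le(2/c_1)^{1/2}|\Sigma^{1/2}\mathbf u|.$$

The same bound holds for the approximation error, with the factor $\nu_m$. Hence Assumption 3.1 holds for every loading matrix $L$, and pervasive factors are allowed.

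## APPENDIX A: DIMENSION-FREE MOMENT INEQUALITIES

Call $\xi_j=g(\varepsilon_j,\varepsilon_{j-1},\ldots)$ a Bernoulli shift. Let $\xi_j^{[m]}$ be obtained from $\xi_j$ by replacing the $\varepsilon_i$, $i<j-m$, with independent copies. Put

$$\mathcal N_p(\xi)=\|\xi_0\|_p+\sum_{m\ge0}\|\xi_0-\xi_0^{[m]}\|_p.$$

The replacement does not affect $\mathbf y_j^{(m)}$, so Assumption 2.1 gives $\|\mathbf y_0-\mathbf y_0^{[m]}\|_{q,w}\le2\nu_m$.

Part (a) of the following lemma is standard (see, e.g., [24]). Part (b) is needed because $\mathcal N_p(\varphi\xi)$ is not controlled by the hypotheses.

LEMMA A.1. *Let $1<p\le2$, and let $\xi_j$ be a real Bernoulli shift.*

(a) *We have $\|\sum_{j=1}^\ell(\xi_j-E\xi_j)\|_p\le4\ell^{1/p}\mathcal N_p(\xi)$. For $p=2$ this also holds in Hilbert spaces.*

(b) *If $\varphi_j\in[0,1]$ is a Bernoulli shift of the same innovations with $\mathcal N_2(\varphi)\le C$, then*

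$$\Big\|\sum_{j=1}^\ell(\varphi_j\xi_j-E[\varphi_j\xi_j])\Big\|_p\le C\ell^{1/p}\mathcal N_p(\xi).$$

PROOF. (a) Let $\mathcal F_k=\sigma(\varepsilon_i:i\le k)$ and $\mathcal P_k=E[\cdot|\mathcal F_k]-E[\cdot|\mathcal F_{k-1}]$. Then $\xi_j-E\xi_j=\sum_{h\ge0}\mathcal P_{j-h}\xi_j$. For $h\ge1$, the variable $\xi_j^{[h-1]}$ is independent of $\mathcal F_{j-h}$. Hence $\sum_h\|\mathcal P_{j-h}\xi_j\|_p\le2\mathcal N_p(\xi)$.

For fixed $h$, the $\mathcal P_{j-h}\xi_j$ are martingale differences in $j$. Apply the inequality $E|\sum D_j|^p\le2\sum E|D_j|^p$ of von Bahr and Esseen [4], or orthogonality if $p=2$, and sum over $h$.

(b) Assume $\mathcal N_p(\xi)=1$. Let $\zeta_j$ be $\xi_j$ clipped to $[-T,T]$, where $T=\ell^{1/p}$. The variable $|\xi_j-\zeta_j|=(|\xi_j|-T)_+$ has mean at most $T^{1-p}$ and $\mathcal N_p$-norm at most one. By (a), $\|\sum_j|\xi_j-\zeta_j|\|_p\le5\ell^{1/p}$. It remains to bound the variance of $\sum_j\varphi_j\zeta_j$.

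With $p'=p/(p-1)$, we have $\|\zeta_0\|_{p'}\le T^{2-p}$ and $\|\zeta_0\|_2^2\le T^{2-p}$. For $h\ge1$, let a tilde denote the version $[h-1]$ at time $h$, which is independent of $\mathcal F_0$. Then

$$\begin{aligned}|\operatorname{Cov}(\varphi_0\zeta_0,\varphi_h\zeta_h)|&\le E\big[|\zeta_0||\zeta_h-\tilde\zeta_h|\big]+E\big[|\zeta_0\tilde\zeta_h||\varphi_h-\tilde\varphi_h|\big]\\&\le T^{2-p}\big(\|\xi_h-\tilde\xi_h\|_p+\|\varphi_h-\tilde\varphi_h\|_2\big),\end{aligned}$$

where we used $\|\zeta_0\tilde\zeta_h\|_2=\|\zeta_0\|_2^2$. Summing over $h$ bounds the variance by $C\ell T^{2-p}=C\ell^{2/p}$. □

THEOREM A.1. *Let $2<q\le4$ and $p=q/2$. Suppose that $\Lambda$ is positive definite, that $\Lambda^{-1/2}\mathbf y_j$ satisfies Assumption 2.1, and that $\varphi_j$ is as in Lemma A.1*(b). *Put*

$$X=\frac1\ell\sum_{j=1}^\ell\big(\varphi_j\mathbf y_j\mathbf y_j^T-E[\varphi_j\mathbf y_j\mathbf y_j^T]\big).$$

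*Then, for every deterministic symmetric matrix $M$,*

$$\|\langle X,M\rangle\|_p\le C\ell^{-\gamma}|\Lambda|_F|M|_F.\tag{A.1}$$

*If $X'$ is independent of $X$ and is formed in the same way from a possibly different sequence with the same $\Lambda$, then*

$$\|\langle X,X'\rangle\|_p\le C\ell^{-2\gamma}|\Lambda|_F^2.\tag{A.2}$$

PROOF. Note that $1/p-1=-\gamma$. Lemma A.1(b) with $\xi_j=(\mathbf u^T\mathbf y_j)(\mathbf v^T\mathbf y_j)$ gives

$$\|\mathbf u^TX\mathbf v\|_p\le C\ell^{-\gamma}|\Lambda^{1/2}\mathbf u||\Lambda^{1/2}\mathbf v|.\tag{A.3}$$

Diagonalizing $\Lambda^{1/2}M\Lambda^{1/2}$, we obtain (A.1) with the trace norm of this matrix in place of $|\Lambda|_F|M|_F$. The trace norm is at most $|\Lambda|_F|M|_F$ by Hölder's inequality for Schatten norms.

For (A.2), condition on $X'$ and apply Lemma A.1(b) to $\xi_j=\mathbf y_j^TX'\mathbf y_j$. Taking the $L^p$-norm over $X'$, we find

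$$\|\langle X,X'\rangle\|_p\le C\ell^{-\gamma}\Big(\|\mathbf y_0^TX'\mathbf y_0\|_p+\sum_{m\ge0}\big\|(\mathbf y_0-\mathbf y_0^{[m]})^TX'(\mathbf y_0+\mathbf y_0^{[m]})\big\|_p\Big).$$

Now condition on the vectors and apply (A.3) to $X'$. As in (2.1),

$$\big\||\Lambda^{1/2}\mathbf y_0|\big\|_q\le|\Lambda|_F,\qquad\big\||\Lambda^{1/2}(\mathbf y_0-\mathbf y_0^{[m]})|\big\|_q\le2\nu_m|\Lambda|_F.$$

The bracket is therefore at most $C\ell^{-\gamma}(1+4A)|\Lambda|_F^2$. □

## APPENDIX B: MATHEMATICAL PROOFS

**B.1. Proof of Theorem 2.2.** We prove the power statement under $H_A^*(\rho)$. We may assume $q\le4$, and we write $p=q/2$ and $p'=1/\gamma$. Recall that $\nu\le A/\ell$. All blocks considered below lie within a single segment. Let

$$\Sigma_{a,i}=E[S_{a,i}],\qquad X_{a,i}=S_{a,i}-\Sigma_{a,i},\qquad\mathfrak m_i=4\cdot2^{-i(q-2)}.$$

Each $\varphi_i$ takes values in $[0,1]$ and is Lipschitz with constant $2^{1-i}/\sqrt d$. By (2.1), $\mathcal N_2(\varphi_i(\mathbf y))\le C$, so Theorem A.1 applies with $\Lambda$ the identity and $|\Lambda|_F=\sqrt d$.

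LEMMA B.1. *For every real random variable $\xi$,*

$$E[\mathbf 1\{\varphi_i(\mathbf y_j)>0\}\xi^2]\le\mathfrak m_i\|\xi\|_q^2.\tag{B.1}$$

*Moreover, $|\Sigma_{a,i}|_E\le1\wedge\mathfrak m_i$ and $E|S_{a,i}|_F^2\le Cd\,\mathfrak s_i^2$.*

PROOF. For $i\ge1$, $\varphi_i(\mathbf x)>0$ implies $|\mathbf x|>2^{i-1}\sqrt d$. Hence $P(\varphi_i(\mathbf y_j)>0)^\gamma\le\mathfrak m_i$ by (2.1) and Markov's inequality. This bound is trivial for $i=0$. Hölder's inequality gives (B.1) and the bound on $\Sigma_{a,i}$.

Let $W(\mathbf x)=\varphi_i(\mathbf x)\mathbf x\mathbf x^T$, regarded as an element of the Hilbert space with norm $|\cdot|_F$. If $q=4$, then $\mathcal N_2(W(\mathbf y))\le Cd$ by (2.1) and the Cauchy–Schwarz inequality.

If $q<4$, then $W$ is Lipschitz with constant $C2^i\sqrt d$ and vanishes where $\varphi_i$ does. Applying (B.1) to both $\mathbf y_0$ and $\mathbf y_0^{[m]}$ yields

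$$E|W(\mathbf y_0)-W(\mathbf y_0^{[m]})|_F^2\le C4^i\mathfrak m_id^2\nu_m^2,$$

and likewise $E|W(\mathbf y_0)|_F^2\le C4^i\mathfrak m_id^2$. In both cases $\mathcal N_2(W(\mathbf y))\le Cd\,2^{i(2-q/2)}$. The last claim follows from Lemma A.1(a) and $|\Sigma_{a,i}|_F^2\le d$. □

The next lemma is the main step.

LEMMA B.2. *For $a<b$,*

$$\langle S_{a,i}\wedge\tau_i,S_{b,i}\rangle=\langle\Sigma_{a,i},\Sigma_{b,i}\rangle+\langle X_{a,i},\Sigma_{b,i}\rangle+\langle\Sigma_{a,i},X_{b,i}\rangle+R,$$

*where $E|R|\le Cd\,(\ell^{-2\gamma}+2^{i(4-3q/2)}\sqrt\kappa)$.*

PROOF. We drop the index $i$. For $j\in B_b$, define $\hat{\mathbf y}_j$ by replacing all $\varepsilon_k$ with $k\le(2b-2)\ell$ by one independent copy of the innovation sequence. The new block has the same law as the old one and is independent of $S_a$. Also $\mathbf r_j=\mathbf y_j-\hat{\mathbf y}_j$ satisfies $\|\mathbf r_j\|_{q,w}\le2\nu$. Form $\hat S_b$ and $\hat X_b$ from the $\hat{\mathbf y}_j$, and put $M=S_a\wedge\tau$.

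*Step* 1: *replacing $S_b$ by $\hat S_b$.* Fix $j\in B_b$, drop it from the notation, and let $\delta=\varphi(\mathbf y)-\varphi(\hat{\mathbf y})$. Then

$$\varphi(\mathbf y)\mathbf y^TM\mathbf y-\varphi(\hat{\mathbf y})\hat{\mathbf y}^TM\hat{\mathbf y}=\varphi(\hat{\mathbf y})\big(2\hat{\mathbf y}^TM\mathbf r+\mathbf r^TM\mathbf r\big)+\delta\,\mathbf y^TM\mathbf y.$$

Since $0\le M\le S_a$ and $|M|_E\le\tau$, the absolute value of this expression is at most

$$2\varphi(\hat{\mathbf y})|M\hat{\mathbf y}||\mathbf r|+3\tau\big(\varphi(\mathbf y)+\varphi(\hat{\mathbf y})\big)|\mathbf r|^2+2|\delta|\,\hat{\mathbf y}^TS_a\hat{\mathbf y}.\tag{B.2}$$

By independence and Lemma B.1,

$$E[\varphi(\hat{\mathbf y})|M\hat{\mathbf y}|^2]=E\operatorname{tr}(M\Sigma_bM)\le C\mathfrak m d\mathfrak s^2.$$

By (B.1) and (2.1), $E[(\varphi(\mathbf y)+\varphi(\hat{\mathbf y}))|\mathbf r|^2]\le8\mathfrak m d\nu^2$. Using the Cauchy–Schwarz inequality and $\tau=\mathfrak s/\nu$, we see that the first two terms in (B.2) have expectation at most $Cd\nu\mathfrak s\mathfrak m$.

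For the third term, independence and (2.1) give

$$\|\hat{\mathbf y}^TS_a\hat{\mathbf y}\|_p\le\max_{k\in B_a}\|\hat{\mathbf y}^T\mathbf y_k\|_q^2\le d.$$

We have $|\delta|\le1$, $\|\delta\|_q\le4\nu$ and $q/p'=q-2$. Since $1\wedge(q-2)\ge2\gamma$ for $2<q\le4$,

$$\|\delta\|_{p'}\le(4\nu)^{1\wedge(q-2)}\le C\ell^{-2\gamma}.\tag{B.3}$$

Averaging over $j$, we conclude that $E|\langle M,S_b-\hat S_b\rangle|\le Cd(\ell^{-2\gamma}+\nu\mathfrak s\mathfrak m)$.

*Step* 2: *removing the truncation.* Since $0\le S_a-M\le S_a^2/\tau$, independence gives

$$E|\langle S_a-M,\hat S_b\rangle|=E\langle S_a-M,\Sigma_b\rangle\le\mathfrak m\,E|S_a|_F^2/\tau\le Cd\nu\mathfrak s\mathfrak m.$$

*Step* 3: *expansion.* We have

$$\langle S_a,\hat S_b\rangle=\langle\Sigma_a,\Sigma_b\rangle+\langle X_a,\Sigma_b\rangle+\langle\Sigma_a,\hat X_b\rangle+\langle X_a,\hat X_b\rangle.$$

By (A.2), the last term has $L^1$-norm at most $Cd\ell^{-2\gamma}$. Since $|\Sigma_a|_E\le1$, (B.3) gives

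$$E|\langle\Sigma_a,X_b-\hat X_b\rangle|\le\max_{j\in B_b}E\big[|\delta_j||\hat{\mathbf y}_j|^2+|\mathbf r_j||\mathbf y_j+\hat{\mathbf y}_j|\big]\le Cd\ell^{-2\gamma}.$$

Finally, $\nu\mathfrak s_i\mathfrak m_i\le4(\nu+2^{i(4-3q/2)}\sqrt\kappa)$ and $\nu\le A\ell^{-2\gamma}$. □

PROOF OF THEOREM 2.2. Suppose that $B_a,B_{a+1}$ lie in one segment and $B_b,B_{b+1}$ in the same or a later one. Put $\Delta_i=\Sigma_{a,i}-\Sigma_{b,i}$ and $D=\sum_i|\Delta_i|_F^2$. Inserting Lemma B.2 into (2.4) gives

$$T_{a,b}=D+\sum_{i=0}^I\langle X_{a,i}+X_{a+1,i}-X_{b,i}-X_{b+1,i},\Delta_i\rangle+R_{a,b},\tag{B.4}$$

with $E|R_{a,b}|\le Cdt_n$.

Under $H_0$, all $\Delta_i$ vanish by stationarity. Since $N\le C$, Markov's inequality gives level $\alpha$ if $C_0$ is large.

Under the alternative, each of the two long segments has length at least $5\ell$ and so contains two consecutive blocks. Choose $a$ and $b$ accordingly. By (A.1) and the Cauchy–Schwarz inequality, the sum in (B.4) has $L^1$-norm at most

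$$C\ell^{-\gamma}\sqrt{d(I+1)D}\le C\sqrt{dt_nD}.$$

Hence the test rejects with probability at least $1-\alpha$ as soon as $D\ge Cdt_n$.

If $q=4$, then $D=|\Sigma_1-\Sigma_2|_F^2$ and $t_n\le C\rho_n(\ell)^2$, which completes this case.

Let $q<4$, and put $\varsigma=\max\{\kappa,1/\ell\}$. The function $1-\sum_{i\le I}\varphi_i$ vanishes on $\{|\mathbf x|\le2^I\sqrt d\}$. As in Lemma B.1, the omitted part of each covariance matrix therefore has spectral norm at most $2^{-I(q-2)}\le\varsigma^\gamma$. Thus

$$|\Sigma_1-\Sigma_2|_F\le\sqrt{(I+1)D}+2\sqrt d\,\varsigma^\gamma.$$

It consequently suffices that $\rho\ge C(\sqrt{(I+1)t_n}+\varsigma^\gamma)$.

Since $2^{Iq}\le2^q/\varsigma$, we have for $i\le I$

$$2^{i(4-3q/2)}\sqrt\kappa\le\sqrt\kappa+C\sqrt\kappa\,\varsigma^{3/2-4/q}\le\sqrt\kappa+C\varsigma^{2\gamma}.$$

Both $\varsigma^\gamma$ and $\kappa^{1/4}$ are at most $C\rho_n(\ell)$, so $t_n\le C(I+1)\rho_n(\ell)^2$. Finally, $\varsigma\ge\rho_n(\ell)^{1/(\gamma\wedge1/4)}$ implies $I+1\le C\log(e/\rho_n(\ell))$. □

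**B.2. Proof of Theorem 2.3.** Let $w\ge C_2d$ be an integer, where $C_2\ge8q$ is a large constant. Let $Z$ be a $(w+d+1)\times d$ matrix of independent standard normal variables, and put $\Sigma=(Z^TZ/w)^{-1}$. Given $\Sigma$, let $\mathbf x_1,\mathbf x_2,\ldots$ be independent $N(0,\Sigma)$.

By conjugacy of the inverse Wishart law (see, e.g., Section 7.7 of [1]), the predictive laws are multivariate $t$. The sequence can therefore be generated, without reference to $\Sigma$, by the ARCH recursion

$$\mathbf x_{t+1}=\lambda_tH_t^{1/2}\mathbf g_{t+1},\qquad H_t=\frac{wI_d+\sum_{s\le t}\mathbf x_s\mathbf x_s^T}{w+t},\qquad\lambda_t^2=\frac{w+t}{\chi^2_{w+t+2}}.\tag{B.5}$$

Here the standard normal vectors $\mathbf g_t$ and the chi-square variables are all independent. Each $\mathbf x_t$ has the law of $\lambda_0\mathbf g_1$, so $\|\mathbf x_t\|_{2q,w}\le C$.

LEMMA B.3. *We have $\|\mathbf x_{t+1}-\mathbf g_{t+1}\|_{q,w}\le C(\sqrt{td}/w+w^{-1/2})$.*

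PROOF. Let $|\mathbf u|=1$. Since $E\lambda_t^2=1$, the vectors $H_t\mathbf u$ form a martingale, with increments $(\mathbf x_{t+1}\mathbf x_{t+1}^T-H_t)\mathbf u/(w+t+1)$. By (2.1), these have $L^q$-norm at most $C\sqrt d/w$. Burkholder's inequality holds in Hilbert spaces with constant $q-1$ (see [5]), and so

$$\big\||(H_t-I_d)\mathbf u|\big\|_q\le C\sqrt{td}/w.$$

Given $H_t$ and $\lambda_t$, the variable $\mathbf u^T(\mathbf x_{t+1}-\mathbf g_{t+1})$ is centered normal. Because $|\sqrt h-1|\le|h-1|$, its standard deviation is at most $\lambda_t|(H_t-I_d)\mathbf u|+|\lambda_t-1|$. The claim follows, since $\lambda_t$ is independent of $H_t$ and $\|\lambda_t-1\|_q\le Cw^{-1/2}$. □

LEMMA B.4. *Let $d\ge2$, and let $\Sigma_1,\Sigma_2$ be independent copies of $\Sigma$. If $C_2$ is large, then with probability at least $0.9$ both have spectrum in $[1/4,4]$ and $|\Sigma_1-\Sigma_2|_F\ge cd/\sqrt w$.*

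PROOF. With probability at least $1-2e^{-s^2/2}$, the singular values of $Z$ lie within $\sqrt d+s$ of $\sqrt{w+d+1}$ (Theorem II.13 in [9]). Taking $s=\sqrt w/4$ gives the claim on the spectra with probability at least $0.95$.

Let $W_k=\Sigma_k^{-1}$, let $U=\{1,\ldots,\lfloor d/2\rfloor\}$, and let $V$ be the set of remaining coordinates. Condition on the columns of $Z_1$ and $Z_2$ indexed by $U$. The columns of the block $(W_1-W_2)_{UV}$ are then independent centered normal vectors with covariance matrix $(W_1+W_2)_{UU}/w$. Whenever $(W_1)_{UU}\ge I/4$, the squared Frobenius norm of this block stochastically dominates $\chi^2_{|U||V|}/(4w)$.

As $|U||V|\ge d^2/8$, we obtain $|W_1-W_2|_F\ge cd/\sqrt w$ outside a further event of probability $0.05$. Now use $W_1-W_2=W_1(\Sigma_2-\Sigma_1)W_2$. □

PROOF OF THEOREM 2.3.

*Step* 1: *the null process.* Let $M=2500n$ and $\eta\in[1/n,1]$. The innovation at time $j$ has four independent components:

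- an indicator that marks time $j$ with probability $1/(50n)$;
- a Bernoulli variable $e_j$ with mean $\eta$;
- a standard normal vector $\mathbf g_j$;
- a uniform variable, used to generate a chi-square variable.

Each mark starts an epoch. A new epoch starts every $n$ steps thereafter, until the next mark occurs or $M$ steps have passed since the last one. A time $j$ with no mark in $(j-M,j]$ forms an epoch by itself.

Define $\mathbf x_j$ by (B.5), using the innovation at time $j$ and taking as past values those $\mathbf x_i$ for which $i<j$, $e_i=1$ and $i$ belongs to the epoch of $j$. Let $t_j$ be the number of these values. For a small constant $c_0$, put

$$\mathbf y_j=c_0\eta^{-1/q}e_j\mathbf x_j.$$

This is a centered Bernoulli shift that depends only on the last $M$ innovations. Since $e_j$ is independent of $\mathbf x_j$, we have $\|\mathbf y_j\|_{q,w}\le Cc_0\le1$.

Let $\mathbf y_j^{(m)}=\mathbf y_j$ for $m\ge M$, and $\mathbf y_j^{(m)}=c_0\eta^{-1/q}e_j\mathbf g_j$ for $m<M$. The number $t_j$ is bounded by a binomial variable with parameters $n$ and $\eta$, so $\|\sqrt{t_j}\|_q\le C\sqrt{\eta n}$. Apply Lemma B.3 conditionally on the marks and on the $e_i$. If $c_0$ is small, this gives

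$$\|\mathbf y_j-\mathbf y_j^{(m)}\|_{q,w}\le\max\{\sqrt{\eta nd}/w,\ w^{-1/2}\},\qquad m<M.$$

Since $\nu_m$ is nonincreasing, Assumption 2.1 holds provided that

$$\sqrt{\eta nd}/w\le\nu_M\quad\text{and}\quad w^{-1}\le\nu_M^2.\tag{B.6}$$

In case (i), take $\eta=1$ and $w=\lceil C_2d/\sqrt{\bar\kappa}\rceil$. In case (ii), take $\eta=\bar\kappa$ and $w=\lceil C_2d\rceil$. In each case (B.6) follows from $\nu_M^2\ge\bar\kappa n/d$ and the assumed lower bound on $\bar\kappa$. Let $P_0$ be the law of $\mathbf y_1,\ldots,\mathbf y_n$.

*Step* 2: *the hidden break.* Let $1-h$ be the last mark at or before time $1$. The variable $h$ is geometric, and each residue of $h$ modulo $n$ has probability at least $0.98/n$. Let $\mathcal E$ be the event that

- there is no mark in $\{2,\ldots,n\}$;
- $h\le M-n$;
- $k^*=n-(h\bmod n)$ lies in $[\theta n,(1-\theta)n]$.

For $n\ge50$ there are at least $0.48n$ admissible values of $k^*$. Hence $P(\mathcal E)\ge0.98^2\cdot0.48-e^{-49}>0.45$.

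On $\mathcal E$, the times $1,\ldots,k^*$ belong to one epoch and the times $k^*+1,\ldots,n$ to the next. By (B.5), the conditional law of the sample given the marks can be described as follows. Draw $\Sigma_1$ and $\Sigma_2$ as in Lemma B.4. Then generate independent observations $c_0\eta^{-1/q}e_j\Sigma_s^{1/2}\mathbf g_j$, with $s=1$ for $j\le k^*$ and $s=2$ for $j>k^*$.

On the event of Lemma B.4, both of these sequences satisfy Assumption 2.1 if $c_0$ is small. Their covariance matrices are $c_0^2\eta^\gamma\Sigma_s$, so the left-hand side of (2.2) is at least $c\eta^\gamma\sqrt{d/w}$. This is of order $\bar\kappa^{1/4}$ in case (i) and of order $\bar\kappa^\gamma$ in case (ii).

Let $P_1$ be the resulting mixture, conditioned on $\mathcal E$ and on the event of Lemma B.4. Then $P_0\ge0.45\cdot0.9\,P_1\ge\frac25P_1$. □

**B.3. Proofs of Theorems 2.1 and 3.1.** If $\kappa\le1$, the upper bound was proved in Appendix B.1, also for $H_A^*$. If $\kappa>1$, then $\rho_n(\ell)\ge c$, and the bound follows from $\rho^*\le1$. Since $H_A(\rho)\subset H_A^*(\rho)$, it suffices to prove the lower bound for $H_A$.

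We begin with the first term of $\rho_n$. Take independent observations

$$\mathbf y_j=c_0(\mathbf g_j'+\eta^{-1/q}e_j\mathbf g_j),\qquad\eta\in\{1/4,1/n\},$$

where $\mathbf g_j,\mathbf g_j'$ are standard normal vectors, $e_j$ is Bernoulli, and all are independent. Under the null, $Ee_j=\eta$. Under the alternative, this mean changes to $\eta(1+\delta)$ after time $\lfloor n/2\rfloor$, where $\delta=(16\eta n)^{-1/2}$. Assumption 2.1 holds if $c_0$ is small.

The chi-square divergence between the two laws is at most

$$\big(1+\eta\delta^2/(1-\eta)\big)^n-1\le e^{1/12}-1.$$

Their total variation distance is thus less than $1/2\le1-2\alpha$, and no test has level $\alpha$ and power $1-\alpha$. The break has size $c_0^2\eta^\gamma\delta$. For the two choices of $\eta$ this is of order $n^{-1/2}$ and $n^{-\gamma}$, respectively. Hence $\rho^*\ge cn^{-(\gamma\wedge1/2)}$.

We turn to the second term. In either case of Theorem 2.3, a test with power $1-\alpha$ throughout $H_A(\rho)$ rejects under $P_0$ with probability at least $\frac25(1-\alpha)>\alpha$. Therefore $\rho^*\ge c\bar\kappa^{1/4}$ if $\bar\kappa\ge n^{-2}$, and $\rho^*\ge c\bar\kappa^\gamma$ if $\bar\kappa\ge n^{-1}$.

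If one of these two conditions fails, the corresponding power of $\bar\kappa$ is at most $n^{-(\gamma\wedge1/2)}$ and is covered by the first term. The same is true, up to a constant, when $d=1$. Since $\bar\kappa^{\gamma\wedge1/4}=\max\{\bar\kappa^{1/4},\bar\kappa^\gamma\}$, the proof is complete. □

**B.4. Proof of Theorem 3.2.** We may assume $q\le4$. Under the null, put $\Lambda=K^2\Sigma$. Under the alternative, for large $n$ each of the two long segments contains a whole group. We then consider only these two groups and put $\Lambda=K^2(\Sigma_1+\Sigma_2)$. On all blocks under consideration, $\Lambda^{-1/2}\mathbf y_j$ satisfies Assumption 2.1.

We first construct independent matrices $\hat S_a$, with the same laws as the $S_a$, such that

$$\langle S_a,S_b\rangle-\langle\hat S_a,\hat S_b\rangle=o_P(|\Lambda|_F^2/n),\qquad a\ne b.\tag{B.7}$$

Suppose that $\beta_n(\ell)\to0$. The number of blocks is bounded, so their joint law is within $C\beta_n(\ell)$ of the product law in total variation. We can thus arrange that $\hat S_a=S_a$ for all $a$ with probability tending to one.

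Suppose that $nd\nu_\ell\to0$. Use the construction in Lemma B.2, with a separate copy of the innovations for each block. Then $E|S_a|_F\le\operatorname{tr}\Lambda$ and $E|S_a-\hat S_a|_F\le4\nu_\ell\operatorname{tr}\Lambda$. The left-hand side of (B.7) is therefore $O_P(\nu_\ell(\operatorname{tr}\Lambda)^2)$, and $(\operatorname{tr}\Lambda)^2\le d|\Lambda|_F^2$ gives the claim.

Let $\hat T=\langle\hat S_a-\hat S_{b+1},\hat S_{a+1}-\hat S_b\rangle$. Under the null, Theorem A.1 gives $\langle\hat S_a,\hat S_b\rangle=|\Sigma|_F^2(1+o_P(1))$. By (B.7), outside an event of vanishing probability, (3.1) implies $\hat T>0$.

Exchanging $\hat S_a$ and $\hat S_{b+1}$ changes the sign of $\hat T$ but not its law, so $P(\hat T>0)\le1/2$. The $J$ contrasts belonging to a pair of groups use disjoint blocks and are independent. The rejection probability is thus at most $\binom{N'}{2}2^{-J}+o(1)$.

Under the alternative, put $\Delta=\Sigma_1-\Sigma_2$. By (A.1) and (A.2),

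$$\hat T=|\Delta|_F^2+O_P\big(n^{-\gamma}|\Lambda|_F|\Delta|_F+n^{-2\gamma}|\Lambda|_F^2\big)=|\Delta|_F^2(1+o_P(1)).$$

The right-hand side of (3.1) and the error in (B.7) are $O_P(|\Lambda|_F^2/n)=o_P(|\Delta|_F^2)$. Hence all $J$ inequalities hold with probability tending to one. □

## REFERENCES

[1] ANDERSON, T. W. (2003). *An Introduction to Multivariate Statistical Analysis*, 3rd ed. Wiley, Hoboken, NJ.

[2] AUE, A., HÖRMANN, S., HORVÁTH, L. and REIMHERR, M. (2009). Break detection in the covariance structure of multivariate time series models. *Ann. Statist.* **37** 4046–4087.

[3] AVANESOV, V. and BUZUN, N. (2018). Change-point detection in high-dimensional covariance structure. *Electron. J. Stat.* **12** 3254–3294.

[4] VON BAHR, B. and ESSEEN, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

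[5] BURKHOLDER, D. L. (1988). Sharp inequalities for martingales and stochastic integrals. *Astérisque* **157–158** 75–94.

[6] CAI, T. T. and MA, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. *Bernoulli* **19** 2359–2388.

[7] CANAY, I. A., ROMANO, J. P. and SHAIKH, A. M. (2017). Randomization tests under an approximate symmetry assumption. *Econometrica* **85** 1013–1030.

[8] CEN, Z. and CHO, H. (2026). Multiple change point detection in the mean and covariance of high-dimensional matrix time series. arXiv:2610.07392.

[9] DAVIDSON, K. R. and SZAREK, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **I** 317–366. North-Holland, Amsterdam.

[10] DIEBOLD, F. X. and INOUE, A. (2001). Long memory and regime switching. *J. Econometrics* **105** 131–159.

[11] DING, Y. and ZHENG, X. (2024). High-dimensional covariance matrices under dynamic volatility models: Asymptotics and shrinkage estimation. *Ann. Statist.* **52** 1027–1049.

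[12] LI, J. and CHEN, S. X. (2012). Two sample tests for high-dimensional covariance matrices. *Ann. Statist.* **40** 908–940.

[13] LI, L. and LI, J. (2023). Online change-point detection in high-dimensional covariance structure with application to dynamic networks. *J. Mach. Learn. Res.* **24**.

[14] LI, M., CHEN, Y., WANG, T. and YU, Y. (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.

[15] LIU, H., GAO, C. and SAMWORTH, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.* **49** 1081–1112.

[16] LUO, X., XU, C., XU, H., MADRID PADILLA, C. M. and WANG, D. (2026). Optimal detection of general moment changes: Simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.

[17] MIES, F. and STELAND, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. *Bernoulli* **29** 3114–3140.

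[18] MIKOSCH, T. and STĂRICĂ, C. (2004). Nonstationarities in financial time series, the long-range dependence, and the IGARCH effects. *Rev. Econom. Statist.* **86** 378–390.

[19] MINSKER, S. (2018). Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.* **46** 2871–2903.

[20] MOEN, P. A. J. (2024). Minimax rates in variance and covariance changepoint testing. arXiv:2405.07757.

[21] PITT, M. K. and WALKER, S. G. (2005). Constructing stationary time series models using auxiliary variables with applications. *J. Amer. Statist. Assoc.* **100** 554–564.

[22] WANG, D., YU, Y. and RINALDO, A. (2021). Optimal covariance change point localization in high dimensions. *Bernoulli* **27** 554–575.

[23] WANG, R., ZHU, C., VOLGUSHEV, S. and SHAO, X. (2022). Inference for change points in high-dimensional data via self-normalization. *Ann. Statist.* **50** 781–806.

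[24] WU, W. B. (2007). Strong invariance principles for dependent random variables. *Ann. Probab.* **35** 2294–2320.

[25] XU, H., WANG, D., ZHAO, Z. and YU, Y. (2024). Change-point inference in high-dimensional regression models under temporal dependence. *Ann. Statist.* **52** 999–1026.
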